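\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\KK}{\K_n(f,A,k,r)}
\newcommand{\w}{\omega}
\newcommand{\vare}{\varepsilon}

\title{{\sc A short proof of the exact pointwise estimates for polynomial
approximation with Hermite interpolation}\thanks{{\it AMS classification:}
41A10, 41A25, 41A05, 41A28. {\it Keywords and phrases:} Hermite interpolation,
interpolatory estimates, simultaneous approximation, moduli of smoothness.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kopotun, Leviatan and Shevchuk proved that a polynomial which approximates
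$f\in C^r[-1,1]$ with the classical pointwise error, and which interpolates $f$
in the Hermite sense, automatically has the optimal order of approximation near
the nodes. We give a short proof by comparing the polynomial with a single
polynomial of degree less than $k+r$, where $k$ is the order of the modulus of
smoothness. Apart from calculus and elementary properties of moduli, the proof
uses only the inequalities of Markov and Bernstein. We also give short proofs
that such polynomials exist and that the estimate is sharp.
\end{abstract}

\section{Introduction and main results}

Near a point where a polynomial interpolates a function, the error of
approximation is smaller than elsewhere. The exact size of this gain was found
by Kopotun, Leviatan and Shevchuk \cite{KLS}. The aim of this note is to obtain
their result, in full generality, by a more elementary argument.

\subsection{Motivation}

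Let $I:=[-1,1]$ and $C^r:=C^r(I)$, and let $\Pi_n$ be the set of polynomials of
degree at most $n$. We write $\|\cdot\|_J$ for the supremum norm on $J$, and
$\|\cdot\|:=\|\cdot\|_I$. The $k$th modulus of smoothness $\w_k(F,t)$ is the
supremum of the absolute values of
\[
\Delta_h^k(F,x):=\sum_{i=0}^k(-1)^i\binom ki F\bigl(x+(k/2-i)h\bigr)
\]
over all $0<h\le t$ and $x$ with $x\pm kh/2\in I$, and $\w_k(F,0):=0$. Put
\[
\varphi(x):=\sqrt{1-x^2},\qquad
\rho_n(x):=\frac{\varphi(x)}n+\frac1{n^2}\quad(n\in\N),\qquad \rho_0(x):=1 .
\]

\begin{definition}
For $k\in\N$, $r,n\in\N_0$, $f\in C^r$ and $A\ge1$, let $\KK$ be the set of all
$P\in\Pi_n$ with
\begin{equation}\label{class}
|f(x)-P(x)|\le A\rho_n^r(x)\,\w_k(f^{(r)},\rho_n(x)),\quad x\in I.
\end{equation}
\end{definition}

The direct theorem of Timan, Dzyadyk, Freud and Brudnyi (see
\cite[Theorem 8.5.3]{DL}) states that
\begin{equation}\label{direct}
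\K_n(f,c(k,r),k,r)\ne\emptyset\quad\text{for all $f\in C^r$ and $n\ge k+r$.}
\end{equation}
Versions of \eqref{class} whose right-hand side vanishes at $\pm1$ go back to
Teljakovski\u{\i} \cite{Tel} and Gopengauz \cite{Gop}, and the sharp form for
all $k$ is due to Kopotun \cite{K}. Further nodes were considered by Kilgore and
Prestin \cite{KP} and by Trigub \cite{Tr}, among others. In \cite{KLS} it was
shown that no special construction is needed, since every interpolating member
of $\KK$ obeys the improved estimates. That paper gives a detailed history and
points to a related idea of Bal\'azs and Kilgore \cite{BK}. For applications to
constrained approximation, see \cite{DK}.

\subsection{Main results}

Throughout, $Y=\{y_j\}_{j=0}^{s-1}$, $s\in\N_0$, is a collection of points
$y_0\le\dots\le y_{s-1}$ of $I$ in which no point occurs more than $r+1$ times.
We say that $P$ \emph{interpolates $f$ on $Y$} if $P^{(j)}(y)=f^{(j)}(y)$,
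$0\le j<\mu$, whenever $y$ occurs $\mu$ times in $Y$. For $x\in I$, let
\[
d_0(x)\le d_1(x)\le\dots\le d_{s-1}(x)
\]
be the numbers $|x-y_j|$ in nondecreasing order, and let $d_j(x):=\infty$ for
$j\ge s$. Empty products equal $1$. The main theorem of \cite{KLS}, in its
general form, is the following.

\begin{theorem}[{\cite[Theorem 1.9]{KLS}}]\label{thKLS}
Let $k\in\N$, $r,n\in\N_0$ and $f\in C^r$, and let $P\in\KK$ interpolate $f$ on
$Y$. Then, for $x\in I$, with $\rho:=\rho_n(x)$ and $d_j:=d_j(x)$,
\[
|f(x)-P(x)|\le c(k,r)A
\begin{cases}
d_0\cdots d_{s-1}\,\rho^{r-s}\,\w_k(f^{(r)},\rho), & s\le r,\\[2pt]
d_0\cdots d_{r-1}\,\w_k\bigl(f^{(r)},d_r^{1/k}\rho^{1-1/k}\bigr), & s\ge r+1.
\end{cases}
\]
\end{theorem}

The two cases merge, and derivatives are covered as well, if the distances are
truncated. Set
\[
\delta_j(x):=\min\{d_j(x),\rho_n(x)\},\quad j\in\N_0 .
\]
We prove the theorem in the following form.

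\begin{theorem}\label{thmain}
Under the assumptions of Theorem~\ref{thKLS}, for all $0\le\nu\le r$,
$1\le\ell\le k$ and $x\in I$, with $\rho:=\rho_n(x)$ and
$\delta_j:=\delta_j(x)$,
\begin{equation}\label{main}
|f^{(\nu)}(x)-P^{(\nu)}(x)|\le
c(k,r)A\,\w_\ell\bigl(f^{(r)},\delta_r^{1/\ell}\rho^{1-1/\ell}\bigr)
\prod_{j=\nu}^{r-1}\delta_j .
\end{equation}
\end{theorem}

Since $\delta_j\le d_j$ for $j<s$ and $\delta_j=\rho$ for $j\ge s$,
Theorem~\ref{thKLS} follows on taking $\nu=0$ and $\ell=k$. Letting $Y$ consist
of $m+1$ copies of one point, we get the single-node version.

\begin{corollary}[{\cite[Theorems 1.5 and 1.6]{KLS}}]\label{corone}
Let $x_0\in I$ and $0\le m\le r$, and let $P\in\KK$ satisfy
$P^{(j)}(x_0)=f^{(j)}(x_0)$, $0\le j\le m$. For $0\le\nu\le r$, $1\le\ell\le k$
and $x\in I$, put $d:=|x-x_0|$, $\rho:=\rho_n(x)$ and
$\sigma:=\max\{m-\nu+1,0\}$. Then
\[
|f^{(\nu)}(x)-P^{(\nu)}(x)|\le c(k,r)A
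\begin{cases}
d^{\sigma}\rho^{r-\nu-\sigma}\,\w_\ell(f^{(r)},\rho), & m\le r-1,\\[2pt]
d^{r-\nu}\,\w_\ell\bigl(f^{(r)},d^{1/\ell}\rho^{1-1/\ell}\bigr), & m=r.
\end{cases}
\]
\end{corollary}

The proof in \cite{KLS}, which is the only earlier one known to us, has two
stages. The first estimates the derivatives of $f-P$, and also $P^{(k+r)}$. It
takes a second polynomial from the Trigub--Gopengauz theorem on simultaneous
approximation and applies the Dzyadyk--Lebed'--Brudnyi inequality, with a
regularized majorant, to the difference. The second stage writes the error as a
divided difference and bounds the $k$th modulus of $(f-P)^{(r)}$ at all scales
below $\rho$. It then descends to the first modulus by Marchaud's inequality,
treating $k=1$ separately.

We work instead at the single scale $t=\delta_r^{1/k}\rho^{1-1/k}$ that appears
in the answer. We choose a polynomial $T\in\Pi_{k+r-1}$ that fits $f$ near $x$ at
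this scale, and write $f-P=(f-T)-(P-T)$. Near $x$, the first term has a small
$r$th derivative by the choice of $T$. The second term is a polynomial of
controlled growth, so its derivative of order $r+1$ is under control. Rolle's
theorem does the rest. No direct theorem, simultaneous or not, is used, and
neither is Marchaud's inequality. The three auxiliary lemmas are classical, but
we prove each of them in a few lines so that no work is left in references.

Two further theorems of \cite{KLS} complete the picture, and they too have short
proofs. The first provides polynomials to which Theorem~\ref{thmain} applies.

\begin{theorem}[{\cite[Theorem 1.10]{KLS}}]\label{thexist}
Let $k,s\in\N$, $r\in\N_0$, $\lambda>0$ and $f\in C^r$, and suppose that
$y_{j+r+1}-y_j\ge\lambda$ whenever $0\le j\le s-r-2$. Then, for each
$n\ge\max\{k+r,2s,5/\lambda\}$, some $P\in\K_n(f,c(k,r,s),k,r)$ interpolates $f$
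on $Y$.
\end{theorem}

In \cite{KLS} this is proved by building an interpolating spline and replacing
its jumps by polynomials with prescribed Hermite data. We add the nodes one at a
time, and Theorem~\ref{thmain} shows that each correction is small. The second
theorem expresses the sharpness of the estimates.

\begin{theorem}[{\cite[Theorem 1.7]{KLS}}]\label{thneg}
Let $k\in\N$, $r\in\N_0$ and $x_0\in I$, and let $\vare:(0,1]\to(0,\infty)$ tend
to $0$ at $0$. There exists $F\in C^r$ such that every polynomial $P$ satisfies
\[
\limsup_{x\to x_0}
\frac{|F(x)-P(x)|}{\w_k\bigl(F^{(r)},\vare(|x-x_0|)\,|x-x_0|^{(r+1)/k}\bigr)}
=\infty .
\]
\end{theorem}

Here one construction, of the usual gliding hump type, replaces the three cases
considered in \cite{KLS}.

Several of our devices are borrowed. The reduction to the oscillation of
$(f-P)^{(r)}$ and the value of $t$ are those of \cite[Section 3]{KLS}. Comparison
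with a local polynomial and correction by localized polynomials are familiar in
Dzyadyk-type approximation; see, e.g., \cite{APV,DS}. The simplification comes
from making the comparison at the scale $t$ rather than $\rho$, and from using
the estimate itself to prove existence.

Section~\ref{secaux} contains the lemmas, and Section~\ref{secmain} the proof of
Theorem~\ref{thmain}. Theorems~\ref{thexist} and~\ref{thneg}, which are not
needed for it, are proved in Sections~\ref{secexist} and~\ref{secneg}. Two
consequences are recorded in Section~\ref{secappl}.

\section{Auxiliary statements}\label{secaux}

From now on $w(t):=\w_k(f^{(r)},t)$. Constants $c$ depend only on $k$ and $r$
unless stated otherwise. We use the elementary inequality
\begin{equation}\label{dil}
w(\tau)\le(1+\tau/t)^k\,w(t),\quad \tau,t>0 .
\end{equation}

\subsection{A local polynomial}

The first lemma is a standard consequence of the equivalence of $\w_k$ with a
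$K$-functional (see \cite[Chapter 6]{DL}). The mean used in its proof is a
variant of Sendov's modified Steklov function (see \cite{SP}).

\begin{lemma}\label{lemT}
For $f\in C^r$, $x\in I$ and $0<t\le2$, there is $T\in\Pi_{k+r-1}$ such that, for
$0\le j\le r$ and $u\in I$,
\begin{equation}\label{T}
|f^{(j)}(u)-T^{(j)}(u)|\le c\,|u-x|^{r-j}\bigl(1+|u-x|/t\bigr)^k\,w(t).
\end{equation}
\end{lemma}

\begin{proof}
Let $a_i:=it/(2k)\le1$ and $\bar v:=(v_1+\dots+v_k)/k$, and define
\[
G:=\sum_{i=1}^k(-1)^{i-1}\binom ki G_i,\qquad
G_i(u):=2^{-k}\int_{I^k}f^{(r)}\bigl((1-a_i)u+a_i\bar v\bigr)\,dv .
\]
The points $(1-a_i)u+a_i\bar v$, $0\le i\le k$, lie in $I$ and are equally spaced
with step at most $t$. Hence $\|f^{(r)}-G\|\le w(t)$. Next, $G_i(u)$ is a
$k$-fold average of $f^{(r)}$ over intervals of length $h_i:=it/k^2$, so
\[
G_i^{(k)}(u)=(1-a_i)^k\,h_i^{-k}\,\Delta_{h_i}^k\bigl(f^{(r)},(1-a_i)u\bigr).
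\]
As $t/k^2\le h_i\le t$, we get $\|G^{(k)}\|\le ct^{-k}w(t)$. Let $T^{(r)}$ be the
Taylor polynomial of $G$ at $x$ of degree $k-1$, and let
$T^{(j)}(x)=f^{(j)}(x)$ for $j<r$. Taylor's formula gives \eqref{T} for $j=r$,
and integration from $x$ gives it for $j<r$.
\end{proof}

\subsection{Dzyadyk's inequality}

For fixed $n\in\N$, write
\[
\psi_x(u):=1+\frac{|u-x|}{\rho_n(x)},\quad x,u\in I .
\]
We have $(\rho_n(u)-\rho_n(x))^2\le n^{-2}|\varphi^2(u)-\varphi^2(x)|
\le2\rho_n(u)|u-x|$. Dividing by $\rho_n(u)\rho_n(x)$, we obtain
\begin{equation}\label{rho}
\frac{\rho_n(u)}{\rho_n(x)}+\frac{\rho_n(x)}{\rho_n(u)}\le2\psi_x(u).
\end{equation}
Jackson's kernel provides a polynomial with a peak at a given point.

\begin{lemma}\label{lemK}
For $m,n\in\N$ and $x\in I$, there is a polynomial $K$ of degree at most $n/2$
with $K(x)=1$ and $|K|\le c(m)\psi_x^{-m}$ on $I$.
\end{lemma}

\begin{proof}
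Let $N:=\lceil n/(2m)\rceil$, $x=\cos\alpha$ and $u=\cos\theta$, where
$\alpha,\theta\in[0,\pi]$. Put
\[
K(u):=\frac{\Phi(\theta-\alpha)+\Phi(\theta+\alpha)}{1+\Phi(2\alpha)},\qquad
\Phi(\theta):=\Bigl(\frac{\sin(N\theta/2)}{N\sin(\theta/2)}\Bigr)^{2m}.
\]
Then $K$ is a polynomial of degree at most $m(N-1)\le n/2$, and $K(x)=1$. Since
$0\le\Phi\le1$ and
$\sin\frac{\theta+\alpha}2\ge\bigl|\sin\frac{\theta-\alpha}2\bigr|
\ge|\theta-\alpha|/\pi$, we have $|K(u)|\le c(m)(1+n|\theta-\alpha|)^{-2m}$.
Finally, $|u-x|\le\varphi(x)|\theta-\alpha|+|\theta-\alpha|^2$ gives
$\psi_x(u)\le(1+n|\theta-\alpha|)^2$.
\end{proof}

The next lemma is a form of Dzyadyk's inequality (see \cite[p.~386]{DS} and
\cite[Lemma 5.2]{KLS05}). We deduce it from the inequalities of Bernstein and
Markov, $\|\varphi S'\|\le N\|S\|$ and $\|S'\|\le N^2\|S\|$ for $S\in\Pi_N$.

\begin{lemma}\label{lemD}
Let $m,n\in\N$, $x\in I$ and $B\ge0$. If $R\in\Pi_{mn}$ and $|R|\le B\psi_x^m$
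on $I$, then, for every $j\in\N$,
\[
|R^{(j)}|\le c(m,j)\,B\,\rho_n^{-j}(x)\,\psi_x^{m+j}\quad\text{on } I .
\]
\end{lemma}

\begin{proof}
It suffices to treat $j=1$ and iterate. Fix $v\in I$, take $K$ from
Lemma~\ref{lemK} with its peak at $v$, and put $S:=(R-R(v))K\in\Pi_{(m+1)n}$.
Then $S'(v)=R'(v)$. By \eqref{rho},
\[
\psi_x(u)\le\psi_x(v)+\frac{|u-v|}{\rho_n(x)}\le2\psi_x(v)\psi_v(u),\quad u\in I,
\]
so $\|S\|\le c(m)B\psi_x^m(v)$. The inequalities of Bernstein and Markov give
$\rho_n(v)|S'(v)|\le c(m)\|S\|$. It remains to note that
$\rho_n^{-1}(v)\le2\psi_x(v)\rho_n^{-1}(x)$, again by \eqref{rho}.
\end{proof}

\section{Proof of Theorem~\ref{thmain}}\label{secmain}

Since $\w_k\le2^{k-\ell}\w_\ell$, we have $P\in\K_n(f,2^kA,\ell,r)$, so it is
enough to consider $\ell=k$. Since $\rho_0\le\rho_1\le2\rho_0$, the case $n=0$
follows from the case $n=1$, so we assume $n\ge1$. Fix $x\in I$ and put
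\[
g:=f-P,\qquad J:=I\cap[x-\rho,x+\rho],\qquad
J_j:=I\cap[x-\delta_j,x+\delta_j].
\]
If $\delta_r=0$, then $x$ occurs $r+1$ times in $Y$ and the left-hand side of
\eqref{main} vanishes. So let $\delta_r>0$.

\medskip\noindent{\bf Step 1: comparison with $T$.}
Let $0<t\le\rho$ (note that $\rho\le2$), take $T$ from Lemma~\ref{lemT}, and put
$R:=P-T\in\Pi_{(k+r)n}$. On $I$, both $|f-T|$ and $|f-P|$ are at most
\[
cA\rho^r(\rho/t)^k\,w(t)\,\psi_x^{k+r}.
\]
For $f-T$ this follows from \eqref{T}. For $f-P$ it follows from \eqref{class},
\eqref{dil} and $\rho_n(u)\le2\rho\,\psi_x(u)$. Hence $|R|$ obeys a bound of the
same form. As $\psi_x\le2$ on $J$, Lemma~\ref{lemD} yields
\begin{equation}\label{R}
\|R^{(j)}\|_J\le cA\rho^{r-j}(\rho/t)^k\,w(t),\quad 0\le j\le r+1 .
\end{equation}

We apply \eqref{T} and \eqref{R} to $g=(f-T)-R$ with two values of $t$. The value
$t=\rho$ gives
\begin{equation}\label{far}
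\|g^{(j)}\|_J\le cA\rho^{r-j}w(\rho),\quad 0\le j\le r .
\end{equation}
From now on let $t:=\delta_r^{1/k}\rho^{1-1/k}$, so that $\delta_r\le t\le\rho$
and $(\rho/t)^k=\rho/\delta_r$. Then, for $u,v\in J_r$,
\begin{equation}\label{near}
|g^{(r)}(u)-g^{(r)}(v)|\le2\|f^{(r)}-T^{(r)}\|_{J_r}+2\delta_r\|R^{(r+1)}\|_J
\le cA\,w(t).
\end{equation}

\medskip\noindent{\bf Step 2: Rolle's theorem.}
We show, for $\nu=r,r-1,\dots,0$ in turn, that
\begin{equation}\label{ind}
\|g^{(\nu)}\|_{J_\nu}\le cA\,w(t)\prod_{j=\nu}^{r-1}\delta_j .
\end{equation}
If $\delta_\nu=\rho$, then $\delta_\nu=\dots=\delta_r=t=\rho$, and \eqref{ind} is
\eqref{far}. If $\delta_\nu<\rho$, then $J_\nu$ contains at least $\nu+1$ points
of $Y$, counted with multiplicity, so $g^{(\nu)}$ has a zero in $J_\nu$. For
$\nu=r$, \eqref{ind} now follows from \eqref{near}. For $\nu<r$, it follows from
the preceding case, because
\[
\|g^{(\nu)}\|_{J_\nu}\le2\delta_\nu\|g^{(\nu+1)}\|_{J_{\nu+1}} .
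\]
Since $x\in J_\nu$, \eqref{ind} implies \eqref{main}. \qed

\section{Proof of Theorem~\ref{thexist}}\label{secexist}

In this section constants may also depend on $s$. By \eqref{direct}, it is enough
to prove the following for each $0\le i<s$. If $P\in\KK$ interpolates $f$ on
$Y':=\{y_j\}_{j<i}$, then some $P^*\in\K_n(f,cA,k,r)$ interpolates $f$ on
$\{y_j\}_{j\le i}$.

Put $y:=y_i$, $\rho:=\rho_n(y)$ and $p(u):=\prod_{j<i}(u-y_j)$. The interval
$[y-\rho,y+\rho]$ has length at most $4/n<\lambda$. It therefore contains at most
$r+1$ points of $Y$, and at most $r$ points of $Y'$. Thus, for the collection
$Y'$, we have $\delta_r(u)=\rho_n(u)$ for all $u\in I$ close to $y$. For these
$u$, Theorem~\ref{thmain} reads
\[
|f(u)-P(u)|\le cA\rho_n^r(u)\,w(\rho_n(u))
\prod_{j<i}\frac{|u-y_j|}{\max\{|u-y_j|,\rho_n(u)\}} .
\]
Let $\mu$ be the number of occurrences of $y$ in $Y'$, so that $0\le\mu\le r$. By
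Taylor's formula,
\[
a:=\frac{(f-P)^{(\mu)}(y)}{p^{(\mu)}(y)}=\lim_{u\to y}\frac{f(u)-P(u)}{p(u)},
\quad\text{whence}\quad
|a|\le\frac{cA\rho^rw(\rho)}{\prod_{j<i}\max\{|y-y_j|,\rho\}} .
\]
Take $K$ from Lemma~\ref{lemK} with its peak at $y$ and $m=k+r+s$, and set
\[
P^*:=P+a\,pK .
\]
Its degree is at most $n$, because $s+n/2\le n$. It still interpolates $f$ on
$Y'$, and $(f-P^*)^{(\mu)}(y)=0$ by the choice of $a$. Finally,
$|u-y_j|\le\max\{|y-y_j|,\rho\}\,\psi_y(u)$, so for $u\in I$,
\[
|a\,p(u)K(u)|\le cA\rho^rw(\rho)\,\psi_y^{-k-r}(u)
\le cA\rho_n^r(u)\,w(\rho_n(u)).
\]
The last step uses $\rho\le2\psi_y(u)\rho_n(u)$ and \eqref{dil}. Hence
$P^*\in\K_n(f,cA,k,r)$. \qed

\section{Negative theorem: proof of Theorem~\ref{thneg}}\label{secneg}

By symmetry, assume that $x_0\le0$. Fix $\chi\in C^\infty(\R)$ equal to $1$ on
$[-1/2,1/2]$ and to $0$ outside $(-1,1)$. For $0<b\le1$, the function
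$h_b(x):=x^{r+1}\chi(x/b)$ satisfies $\|h_b^{(\nu)}\|_\R\le cb$, $0\le\nu\le r$.

Let $b_1:=1$. Given $b_1,\dots,b_j$, put $H_j:=h_{b_1}+\dots+h_{b_j}$, choose
$x_j\in(0,b_j/2]$ so small that
\[
\vare^k(x_j)\,\|H_j^{(k+r)}\|_\R\le1 ,
\]
and let $b_{j+1}:=x_j^{r+1}$. Then $b_{j+1}\le x_j\le b_j/2$, so $x_j\le2^{-j}$
and $H:=\sum_{j\ge1}h_{b_j}$ belongs to $C^r(\R)$. Define $F(x):=H(x-x_0)$. For
$t_j:=\vare(x_j)x_j^{(r+1)/k}$ we have
\[
\w_k(F^{(r)},t_j)\le t_j^k\|H_j^{(k+r)}\|_\R+2^k\|(H-H_j)^{(r)}\|_\R
\le x_j^{r+1}+c\,b_{j+1}\le c\,x_j^{r+1}.
\]
On the other hand, $\chi(x_j/b_i)$ equals $1$ for $i\le j$ and $0$ for $i>j$.
Hence, for any polynomial $P$,
\[
\frac{|F(x_0+x_j)-P(x_0+x_j)|}{x_j^{r+1}}=|j-Q(x_j)|,\qquad
Q(x):=\frac{P(x_0+x)}{x^{r+1}} .
\]
The rational function $Q$ is either bounded near $0$ or has a pole there. In the
latter case $|Q(x_j)|\ge\gamma2^j$ for some $\gamma>0$ and all large $j$. In both
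cases $|j-Q(x_j)|\to\infty$. In particular $F$ is not a polynomial on $I$, so
$\w_k(F^{(r)},t)>0$ for $t>0$. The last two displays now prove the theorem. \qed

\section{Applications}\label{secappl}

For interpolation at the endpoints, Theorem~\ref{thmain} gives the following
estimate of Teljakovski\u{\i}--Gopengauz type.

\begin{corollary}[{\cite[Theorem 1.3]{KLS}}]
Let $n\in\N$, and let $P\in\KK$ satisfy $P^{(j)}(\pm1)=f^{(j)}(\pm1)$,
$0\le j\le r$. If $1-n^{-2}\le|x|\le1$, $0\le\nu\le r$ and $1\le\ell\le k$, then
\[
|f^{(\nu)}(x)-P^{(\nu)}(x)|\le c(k,r)A\,\varphi^{2(r-\nu)}(x)\,
\w_\ell\bigl(f^{(r)},\varphi^{2/\ell}(x)\,n^{-2+2/\ell}\bigr).
\]
\end{corollary}

\begin{proof}
In \eqref{main} we have $\delta_j\le1-|x|\le\varphi^2(x)$ for $j\le r$, and
$\rho\le3n^{-2}$.
\end{proof}

Theorems~\ref{thmain} and~\ref{thexist} together give the next statement. It
contains \cite[Theorem 1.11]{KLS} and covers the derivatives as well, with no
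further separation of the nodes.

\begin{corollary}
Under the assumptions of Theorem~\ref{thexist}, there is $P\in\Pi_n$ that
interpolates $f$ on $Y$ and satisfies \eqref{main}, with $c(k,r,s)$ in place of
$c(k,r)A$, for all $0\le\nu\le r$, $1\le\ell\le k$ and $x\in I$.
\end{corollary}

\end{document}
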